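# Microcanonical entropy at fixed magnetization with power-law interactions: the exact tricritical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entropy at fixed magnetization $m$ of an Ising ring with a coupling decaying as $1/r^\alpha$, $0<\alpha<1$, and a ferromagnetic or moderately antiferromagnetic nearest-neighbour coupling. We give an explicit necessary and sufficient condition for the uniform state to remain the canonical equilibrium state down to its linear instability. When the condition holds, the min-max formula of the mean-field model gives the exact entropy in both ensembles down to that point, and the transition is continuous. When it fails, the canonical transition is of first order and the two entropies at fixed $m$ differ. Without short-range terms, and with distances measured along chords, the condition is $m^2\le(1-\alpha)/(1+2\alpha)$. The dichotomy persists under a weak next-nearest-neighbour coupling. The proof rests on a new sharp inequality of Lebedev–Milin type for the free energy of the Ising chain.

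## 1 Introduction

The entropy of an isolated spin system is determined by the number of configurations compatible with its conserved quantities. The magnetization is often one of them, for instance when the spins represent a lattice gas. If the interaction has long range, the entropy cannot in general be recovered from the canonical ensemble [1].

Campa, Gori, Hovhannisyan, Ruffo and Trombettoni [2] showed how to avoid the enumeration when the long-range part is of mean-field type. The entropy at fixed magnetization then follows from an optimization over a few variables, whose only input is the short-range partition function. For a single mean-field term they found the same entropy in the microcanonical and canonical ensembles. They applied the method to the Nagle–Kardar chain [3–5] with a next-nearest-neighbour term, whose microcanonical phase diagram was later studied in [6]. They left open the case of couplings decaying as a power of the distance.

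For such couplings the optimization runs over magnetization profiles [7], and one has to decide when the best profile is uniform. The closest results are due to Mori [8–10]. Consider Ising spins without short-range terms, and let $\lambda_1$ be the largest Fourier coefficient of the coupling at nonzero wave number. Mori showed that mean-field theory is exact for $\beta\lambda_1\le m^{-1}\operatorname{artanh}m$ and fails for $\beta\lambda_1>(1-m^2)^{-1}$. These bounds meet only at $m=0$. From a Landau expansion he predicted that the second bound is the true threshold whenever the quartic coefficient is positive, and he noted that this was not proved [8, Sec. V]. The difficulty is that an expansion cannot exclude a competing state of finite amplitude.

The same difficulty arises for aggregation–diffusion equations [11,12]. Recently Mun and Rosenzweig [13] overcame it for the Boltzmann entropy on the circle, when the Fourier coefficients satisfy $\lambda_k\le\lambda_1/k$. They compare the interaction, mode by mode, with the Lebedev–Milin inequality [14]. Power laws have $\lambda_k\sim k^{\alpha-1}$ and violate this bound for every $\alpha>0$.

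Here we prove Mori's criterion on the ring for a class of couplings containing power laws with any $0<\alpha<1$, and we include short-range terms. For the pure power law in the chord distance, the transition is continuous if and only if

$$m^2\le\frac{1-\alpha}{1+2\alpha}.\tag{1}$$

Beyond this tricritical point the two entropies at fixed magnetization differ, in contrast with the mean-field case. We borrow the mode-by-mode comparison from [13]. The new ingredient is the inequality used in the comparison, which is exact to fourth order around the uniform state and holds for all profiles.

Section 2 gives the variational expressions for the entropies. Section 3 proves a general inequality for the logarithmic kernel. Section 4 applies it to the Ising chain and contains the main result, Theorem 2. Section 5 concludes, and two appendices supply the remaining proofs.

## 2 Variational expressions for the entropies at fixed magnetization

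We place spins $S_i=\pm1$ at the points $x_i=2\pi i/N$ of a circle, with

$$H=-\frac1{2N}\sum_{i\ne j}W(x_i-x_j)S_iS_j-\frac{K_1}2\sum_iS_iS_{i+1}-\frac{K_2}2\sum_iS_iS_{i+2}.\tag{2}$$

The kernel $W\ge0$ is even, $2\pi$-periodic and integrable, and it is continuous and nonincreasing on $(0,\pi]$. We write $\langle\cdot\rangle$ for the average over the circle, $\|u\|^2=\langle u^2\rangle$, $\hat u_k=\langle ue^{-ikx}\rangle$, $\lambda_k=\hat W_k$ and $J=\lambda_0$. A constant $W$ gives the chain treated in [2].

We assume that $\lambda_1>0$ and

$$0\le\lambda_k\le\lambda_1\Big(\theta+\frac{1-\theta}k\Big)\quad(k\ge1),\qquad\text{where }\ \theta=\frac{2\lambda_2}{\lambda_1}-1\in[0,1).\tag{3}$$

The upper bound is an equality for $k=1,2$, so it holds whenever $k\lambda_k$ is concave in $k$. This covers two standard ways of putting a power law on a ring.

* For the chord distance, $W\propto|2\sin(x/2)|^{-\alpha}$, one has $\lambda_{k+1}/\lambda_k=(k+\alpha/2)/(k+1-\alpha/2)$. Hence $(k+1)\lambda_{k+1}-k\lambda_k=\frac\alpha2(\lambda_k+\lambda_{k+1})$ decreases with $k$, and $\theta=3\alpha/(4-\alpha)$.
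* For the sum over periodic images, defined up to an additive constant, $\lambda_k\propto k^{\alpha-1}$ and $\theta=2^\alpha-1$.

Let $p(\beta,h)$ be the logarithm of the largest transfer-matrix eigenvalue of the short-range chain, with the extra weight $\exp(h\sum_iS_i)$. Its rescaled free energy and susceptibility at magnetization $u$ are

$$f_\beta(u)=\sup_h\,[hu-p(\beta,h)],\qquad\chi_\beta(u)=1/f_\beta''(u).\tag{4}$$

The function $f_\beta$ is even, convex and continuous on $[-1,1]$, and concave in $\beta$. Let $\mathcal M$ be the set of measurable profiles with $|u(x)|\le1$ and $\langle u\rangle=m$. For $u\in\mathcal M$ put

$$E[u]=-\frac J2\langle u\rangle^2-\sum_{k\ge1}\lambda_k|\hat u_k|^2,\qquad F_\beta[u]=\beta E[u]+\langle f_\beta(u)\rangle.\tag{5}$$

We define $\tilde s_{\rm micr}(\epsilon,m)$ by counting configurations whose energy and magnetization per spin lie within $\delta$ of $\epsilon$ and $m$, letting first $N\to\infty$ and then $\delta\to0$. The rescaled free energy $\tilde\phi(\beta,m)$ is defined with the same window on the magnetization, and $\tilde s_{\rm can}=\inf_\beta[\beta\epsilon-\tilde\phi]$. Both signs of $\beta$ are allowed.

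**Proposition 1.** *One has $\tilde\phi(\beta,m)=\min_{u\in\mathcal M}F_\beta[u]$ and*

$$\tilde s_{\rm micr}=\max_{u\in\mathcal M}\,\inf_{\beta}\,\{\beta\epsilon-F_\beta[u]\},\qquad\tilde s_{\rm can}=\inf_{\beta}\,\max_{u\in\mathcal M}\,\{\beta\epsilon-F_\beta[u]\}.\tag{6}$$

The proof, in Appendix A, adapts the coarse graining of [7,8]. Keeping only the uniform profile gives

$$\tilde s_{\rm MF}(\epsilon,m)=\inf_{\beta,h}\Big[\beta\epsilon+\frac{\beta J}2m^2+p(\beta,h)-hm\Big].\tag{7}$$

This is the formula of [2] for one mean-field term, with $h=\beta Jm+\varphi$ in their notation. By (6),

$$\tilde s_{\rm MF}\le\tilde s_{\rm micr}\le\tilde s_{\rm can}.\tag{8}$$

## 3 An inequality for the logarithmic kernel

The upper bound in (3) is the sum of a contact interaction and a logarithmic one. The contact part can be absorbed into the local free energy. We therefore study the logarithmic kernel with a general local term $g$.

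Let $g$ be even and continuous on $[-1,1]$ and $C^3$ in the interior, with $g''>0$ and $g'(u)\to\infty$ as $u\to1$. Suppose that $X=1/g''$ is strictly decreasing on $[0,1)$. For $0<m<1$ define

$$D(u)=\frac{X(m)-X(u)}{u-m},\qquad Q(u)=\int_m^u\frac{s-m}{X(s)}\,ds.\tag{9}$$

**Theorem 1.** *Assume that*

$$D(u_-)<D(u_+)\quad\text{whenever}\quad0\le u_-<m<u_+<1\ \text{ and }\ Q(u_-)\ge Q(u_+).\tag{10}$$

*Then every nonconstant $u\in\mathcal M$ satisfies*

$$\langle g(u)\rangle-g(m)>\frac1{X(m)}\sum_{k\ge1}\frac{|\hat u_k|^2}k.\tag{11}$$

The proof occupies the rest of the section. A violation of (11) would produce a nonconstant minimizer. We show that its local field is concave in $\cos x$, and that this contradicts two sum rules.

### 3.1 Reduction to a monotone minimizer

For $u<0$ we replace $g(u)$ by $g(0)+u^2/(2X(0))$, and we allow all values $u\le1$. This lowers $g$, so it suffices to prove (11) for the new function. Now $X$ is $C^1$ and nonincreasing on $(-\infty,1)$. The inverse $M:\mathbb R\to(-\infty,1)$ of $g'$ is $C^2$, with $M'=X(M)>0$ and $M''\le0$. Moreover,

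$$\frac{Q(u)}{(u-m)^2}=\int_0^1\frac{s\,ds}{X(m+s(u-m))}\quad\text{is nondecreasing in }u.\tag{12}$$

In particular, if $u_-<m<u_+$ and $Q(u_-)\ge Q(u_+)$, then $m-u_-\ge u_+-m$.

Condition (10) extends to $u_-<0$. In that case $D(u_-)=D(0)\,m/(m-u_-)<D(0)$, which suffices if $Q(u_+)\le Q(0)$. Otherwise choose $u_*\in(m,u_+)$ with $Q(u_*)=Q(0)$. By (12),

$$\frac{(m-u_-)^2}{m^2}\ge\frac{Q(u_-)}{Q(0)}\ge\frac{Q(u_+)}{Q(u_*)}\ge\frac{(u_+-m)^2}{(u_*-m)^2}.$$

Using the monotonicity of $X$ and then (10), we obtain

$$D(u_+)\ge D(u_*)\frac{u_*-m}{u_+-m}>D(0)\frac m{m-u_-}=D(u_-).$$

Put $\kappa=1/X(m)$. Let $L$ be the normalized convolution with $-2\ln|2\sin(x/2)|$. It annihilates constants and multiplies $\hat u_k$ by $1/|k|$. Consider

$$\mathcal G[u]=\langle g(u)\rangle-g(m)-\frac\kappa2\langle uLu\rangle$$

on the functions $u\in L^2$ with $u\le1$ and $\langle u\rangle=m$. For $k\ne0$ we have $|\hat u_k|\le\langle1-u\rangle\le1$, so $\frac12\langle uLu\rangle\le n+\|u\|^2/n$ for every integer $n\ge1$. Since $g$ grows quadratically, $\mathcal G$ is coercive. It is weakly lower semicontinuous because $g$ is convex and $L$ is compact. Hence it attains its minimum.

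Suppose that (11) fails. Since $\mathcal G[m]=0$, there is then a nonconstant minimizer $u$. We use the rearrangement inequality on the circle [15]: for an even integrable kernel nonincreasing on $(0,\pi]$, the quadratic form of a nonnegative function does not decrease under symmetric decreasing rearrangement. Applying it to $1-u$ and translating by $\pi$, we may take $u$ even and nonincreasing on $[0,\pi]$.

As $L$ is positive semidefinite, $u$ also minimizes the strictly convex functional $v\mapsto\langle g(v)-\kappa vLu\rangle$ under the same constraints. The function $Lu$ is continuous, and pointwise minimization gives

$$u=M(h),\qquad h=h_0+\kappa Lu,\tag{13}$$

where the constant $h_0$ fixes the mean. The operator $L$ gains one derivative in $L^2$. Iterating (13) shows that $h$ has three square-integrable derivatives, so $h$ and $u$ are $C^2$.

### 3.2 Concavity of the local field

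For $x\ne y$ in $(0,\pi)$ set

$$z=\frac{1-\cos x\cos y}{\sin x\sin y}>1,\qquad\Lambda_0=\frac12\ln\frac{z+1}{z-1},\qquad\Lambda_1=z\Lambda_0-1,\tag{14}$$

and let $L_jv(x)=\pi^{-1}\int_0^\pi\Lambda_j(x,y)v(y)\,dy$. Expansion in $1/z$ shows that $0<\Lambda_1<\Lambda_0$. Since $\Lambda_0=\ln|\sin\frac{x+y}2/\sin\frac{x-y}2|$, the operator $L$ acts as $L_0$ on odd functions.

Direct differentiation gives $\partial_x\Lambda_0=\sin y/(\cos x-\cos y)$ and $(\partial_y+\cot y)z=\cot x$. With the symmetry of $\Lambda_0$, these yield

$$(\partial_y+\cot y)\Lambda_1=\Lambda_0\cot x-\frac{\sin y}{\cos x-\cos y}=-(\partial_x-\cot x)\Lambda_0.$$

Let $v$ be odd, periodic and $C^1$. Multiply this identity by $v(y)$ and integrate by parts over $|y-x|>\delta$. The boundary terms at $0$ and $\pi$ vanish, and those at $x\pm\delta$ add up to $O(\delta|\ln\delta|)$. Since $(L_0v)'$ is the principal value of $\pi^{-1}\int\partial_x\Lambda_0\,v\,dy$, the limit $\delta\to0$ gives

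$$(\partial_x-\cot x)L_0v=L_1(\partial_y-\cot y)v.\tag{15}$$

Put $\psi=-h'$ and $B=h''-h'\cot x$, both bounded. From (13), $\psi=\kappa L_0(-u')>0$ on $(0,\pi)$. The chain rule and (15) with $v=u'$ give

$$\psi=\kappa L_0[M'\psi],\qquad B=\kappa L_1[M'B+M''\psi^2],\tag{16}$$

where $M'$ and $M''$ are evaluated at $h$.

Since $M''\le0$, the positive part of $B$ obeys $B_+\le\kappa L_1[M'B_+]$. If $B_+$ were not identically zero, multiplication by $M'\psi$ and the symmetry of $L_0$ would give

$$\int_0^\pi M'\psi B_+\,dx<\kappa\int_0^\pi M'\psi\,L_0[M'B_+]\,dx=\int_0^\pi M'\psi B_+\,dx.$$

Hence $B\le0$. In the variable $t=\cos x$ we have $\psi=h_t\sin x$ and $B=h_{tt}\sin^2x$. Thus $h$ is a strictly increasing concave function of $t$.

### 3.3 Two sum rules

The minimizer satisfies

$$\int_0^\pi(u-m)\,\psi\sin x\,dx=0,\qquad\int_0^\pi D(u)(u-m)\,\psi\sin x\,dx=0.\tag{17}$$

The first identity is of Kazdan–Warner type [16]. If $u-m=\sum_{k\ge1}a_k\cos kx$, then $\psi=\kappa\sum_{k\ge1}a_k\sin kx$. Therefore $2(u-m)\psi=\kappa\operatorname{Im}(\sum_{k\ge1}a_ke^{ikx})^2$, which has no first harmonic. For the second, pair the first equation in (16) with $\sin x=L_0\sin x$. This gives $\int_0^\pi[X(m)-X(u)]\psi\sin x\,dx=0$.

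The function $Q$ diverges at both ends of $(-\infty,1)$. For $q>0$ let $u_-(q)<m<u_+(q)$ be the two solutions of $Q=q$. Put $q_+=Q(u(0))$ and $q_-=Q(u(\pi))$. For $q<q_\pm$ let $t_\pm(q)$ be the value of $\cos x$ at which the profile equals $u_\pm(q)$, and for $q\ge q_\pm$ set $t_\pm=\pm1$.

Along the profile, $dq=-(u-m)\psi\,dx$. With $R_\pm=(1-t_\pm^2)^{1/2}$, the sum rules become

$$\int_0^\infty(R_+-R_-)\,dq=0,\qquad\int_0^\infty[D(u_+)R_+-D(u_-)R_-]\,dq=0.\tag{18}$$

The difference $R_+-R_-$ has the sign of $-(t_++t_-)$. For $q<\min(q_+,q_-)$, the concavity of $h$ and (12) give

$$\frac d{dq}(t_++t_-)=\frac1{(u_+-m)\,h_t(t_+)}-\frac1{(m-u_-)\,h_t(t_-)}\ge0.$$

If $q_-\le q_+$, then $t_++t_-\le0$ for $q\ge q_-$, and hence for all $q$. If $q_+<q_-$, then $t_++t_-\ge0$ for $q\ge q_+$. In both cases there is $q_0\in[0,\infty)$ such that $R_+\ge R_-$ below $q_0$ and $R_+\le R_-$ above it.

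Let $\Delta(q)=\inf_{0<q'\le q}D(u_+(q'))$, extended by continuity to $q=0$. This function is bounded and nonincreasing. By the extended condition (10), $D(u_-(q))\le\Delta(q)\le D(u_+(q))$, and at each $q$ at least one inequality is strict. Both $R_\pm$ are positive for small $q$. Using the first sum rule, we find

$$\begin{aligned}\int_0^\infty[D(u_+)R_+-D(u_-)R_-]\,dq&>\int_0^\infty\Delta(q)(R_+-R_-)\,dq\\&=\int_0^\infty[\Delta(q)-\Delta(q_0)](R_+-R_-)\,dq\ge0.\end{aligned}$$

This contradicts the second sum rule and proves Theorem 1. ∎

## 4 Application to the Ising chain

### 4.1 The sharp inequality for nearest-neighbour couplings

Let $K_2=0$, $a=e^{-2\beta K_1}$ and $\rho=1-a$. The equation of state of the chain, $u=\sinh h\,(\sinh^2h+a)^{-1/2}$, gives

$$\chi(u)=\frac{(1-u^2)\,w}{\sqrt a},\qquad\chi'(u)=-\frac{u\,(3w^2-a)}{w\sqrt a},\qquad w(u)=\sqrt{1-\rho u^2}.\tag{19}$$

For $0<a\le3$ the susceptibility is thus strictly decreasing on $[0,1]$. If $m\ne0$ and $\chi''(m)\le0$, we define

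$$\theta_*=\left.\frac{-\chi\chi''}{2\chi'^2-\chi\chi''}\right|_{u=m}\in[0,1).\tag{20}$$

For $m=0$ we set $\theta_*=1$.

**Proposition 2.** *Let $0<a\le3$, $|m|<1$ and $\chi''(m)\le0$. Every nonconstant $u\in\mathcal M$ satisfies*

$$\langle f_\beta(u)\rangle-f_\beta(m)>\frac1{\chi(m)}\sum_{k\ge1}\Big(\theta_*+\frac{1-\theta_*}k\Big)|\hat u_k|^2.\tag{21}$$

*Proof.* For $m=0$, use Parseval's identity and $f_\beta''(u)>f_\beta''(0)$ for $u\ne0$. By symmetry it remains to treat $m>0$.

Put $b=\theta_*/\chi(m)$ and $g=f_\beta-bu^2/2$. Then (21) is exactly (11), so we check the hypotheses of Theorem 1. Let $G(u)=(u-m)/(\chi(m)-\chi(u))$, which is positive on $[0,1]$. With $r=u/m$, define $Y$ by

$$G(u)=G(m)+G'(m)(u-m)+\tfrac12G(m)(r-1)^2Y(r).\tag{22}$$

By (20), $G'(m)=\chi''/(2\chi'^2)=-b/(1-\theta_*)$. The linear term therefore cancels in

$$(1-b\chi(u))G(u)=(1-\theta_*)G(u)+b(u-m)=(1-\theta_*)G(m)\big[1+\tfrac12(r-1)^2Y(r)\big].\tag{23}$$

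Appendix B shows that $Y>0$. Hence $g''=1/\chi-b>0$, and $X=1/g''$ is strictly decreasing on $[0,1)$. Also $g'\to\infty$ as $u\to1$.

The left side of (23) equals $1/[(1-\theta_*)D(u)]$. Condition (10) thus reads

$$(r_--1)^2Y(r_-)>(r_+-1)^2Y(r_+)\qquad\text{whenever }Q(u_-)\ge Q(u_+),\tag{24}$$

with $r_\pm=u_\pm/m$. For $K_1=0$ one finds $Y=1/(1+r)$, and (24) follows from (12). The general case is proved in Appendix B. ∎

The expansion (31) below shows that $\theta_*$ cannot be increased. For $K_1=0$ the local free energy is $I(u)=\frac{1+u}2\ln\frac{1+u}2+\frac{1-u}2\ln\frac{1-u}2$, and (21) becomes

$$\langle I(u)\rangle-I(m)\ge\frac1{1+3m^2}\sum_{k\ge1}\Big(1+\frac{4m^2}{(1-m^2)\,k}\Big)|\hat u_k|^2.\tag{25}$$

Take $u=1-(1-m)v$, with $v$ a bounded probability density, and let $m\to1$. The result is $\langle v\ln v\rangle\ge\sum_{k\ge1}|\hat v_k|^2/k$, the entropy form of the Lebedev–Milin inequality.

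### 4.2 Results for the entropy with $K_2=0$

The uniform state becomes linearly unstable at the smallest positive root $\beta_c$ of $\beta\lambda_1\chi_\beta(m)=1$. For $\beta>0$ with $a\le3$, Eq. (19) gives

$$\beta\,\partial_\beta\ln[\beta\chi_\beta(u)]=1+\beta K_1\frac{1-u^2}{1-\rho u^2}\ge1-\tfrac12\ln3>0.\tag{26}$$

It follows that $\beta_c$ exists and has $a\le3$ precisely when

$$K_1\ge-\frac{\ln3}{2\sqrt3}\,\lambda_1(1-m^2)\sqrt{1+2m^2}.\tag{27}$$

Let $\epsilon(\beta)=\partial_\beta F_\beta[m]$ be the energy of the uniform state, and put

$$\Gamma=\big[(1-\theta)\chi\chi''+2\theta\chi'^2\big]_{\beta=\beta_c,\,u=m}.\tag{28}$$

**Theorem 2.** *Let $K_2=0$ and $|m|<1$, and assume (3) and (27). There is $\beta_*\in(0,\beta_c]$ such that the uniform profile is the only minimizer of $F_\beta$ for $0<\beta<\beta_*$ and is not a minimizer just above $\beta_*$. With $\epsilon_*=\epsilon(\beta_*)$,*

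$$\tilde s_{\rm micr}(\epsilon,m)=\tilde s_{\rm can}(\epsilon,m)=\tilde s_{\rm MF}(\epsilon,m)\qquad\text{for all }\epsilon\ge\epsilon_*.$$

*(a) If $\Gamma\le0$, then $\beta_*=\beta_c$ and the transition is continuous. The uniform profile is the only minimizer at $\beta_c$, and all minimizers tend to it in $L^2$ as $\beta\downarrow\beta_c$. Just below $\epsilon_*$ one has $\tilde s_{\rm micr}>\tilde s_{\rm MF}$.*

*(b) If $\Gamma>0$, then $\beta_*<\beta_c$ and the canonical transition has nonzero latent heat. There is $\delta>0$ such that $\tilde s_{\rm micr}<\tilde s_{\rm can}$ for $\epsilon_*-\delta<\epsilon<\epsilon_*$.*

*Proof.* For $u\in\mathcal M$ and $\beta>0$ write

$$V_\beta[u]=\frac{F_\beta[u]-F_\beta[m]}\beta=\Big\langle\int_m^u\frac{u-s}{\beta\chi_\beta(s)}\,ds\Big\rangle-\sum_{k\ge1}\lambda_k|\hat u_k|^2.\tag{29}$$

By (26) and the boundedness of $\chi_\beta$, there is $c>0$ such that

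$$\partial_\beta V_\beta[u]\le-c\|u-m\|^2\qquad(0<\beta\le\beta_c).\tag{30}$$

Since $\lambda_k\le\lambda_1$, we have $V_\beta\ge0$ for small $\beta$. Let $\beta_*$ be the largest $\beta\le\beta_c$ for which $V_\beta\ge0$ on $\mathcal M$. By (30), the uniform profile is the only minimizer for $0<\beta<\beta_*$. If $\beta_*<\beta_c$, it is not a minimizer just above $\beta_*$ by definition. If $\beta_*=\beta_c$, the same follows by testing $m+\eta\cos x$ with small $\eta$.

For $\beta\le0$ the uniform profile is a minimizer, by Jensen's inequality and $\lambda_k\ge0$. Thus $\tilde\phi=F_\beta[m]$ for all $\beta\le\beta_*$. If $\epsilon\ge\epsilon_*$, the convex function $\beta\epsilon-F_\beta[m]$ is nondecreasing for $\beta\ge\beta_*$. Consequently

$$\tilde s_{\rm can}\le\inf_{\beta\le\beta_*}\{\beta\epsilon-F_\beta[m]\}=\tilde s_{\rm MF},$$

and (8) gives the equality of the three entropies.

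*Case (a).* The condition $\Gamma\le0$ implies $\chi''(m)\le0$ and $\theta\le\theta_*$ at $\beta_c$. Combining (3), (21) and $\beta_c\lambda_1=1/\chi(m)$, we get $V_{\beta_c}[u]>0$ for every nonconstant $u$. Hence $\beta_*=\beta_c$.

As $\beta\downarrow\beta_c$, $f_\beta$ converges uniformly, so every weak limit of minimizers $u_\beta$ minimizes $F_{\beta_c}$ and equals $m$. Then $E[u_\beta]\to E[m]$. The inequality $F_\beta[u_\beta]\le F_\beta[m]$ and the uniform convexity of $f_\beta$ give $\|u_\beta-m\|\to0$.

It remains to consider energies just below $\epsilon_*$. Without short-range couplings, $\tilde s_{\rm MF}=-\infty$ there, while the profiles $m+\eta\cos x$ give a finite $\tilde s_{\rm micr}$. With such couplings, $F_\beta[m]$ is analytic and concave in $\beta$. It is not affine, because $m$ does not determine the short-range energy, so it is strictly concave.

An energy just below $\epsilon_*$ is therefore $\epsilon(\beta_0)$ for some $\beta_0$ with $\beta_0\lambda_1\chi_{\beta_0}(m)>1$. The convex function $\beta\epsilon-F_\beta[m+\eta\cos x]$ has its minimum at a point $\beta_\eta$ that tends to $\beta_0$ as $\eta\to0$. For small $\eta\ne0$, Eq. (6) gives

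$$\tilde s_{\rm micr}\ge\tilde s_{\rm MF}+\frac{\eta^2}4\Big(\beta_\eta\lambda_1-\frac1{\chi_{\beta_\eta}(m)}\Big)+O(\eta^3)>\tilde s_{\rm MF}.$$

*Case (b).* We begin with the Landau expansion, as in [8]. For $u=m+\eta\cos x+C\eta^2\cos2x$,

$$F_{\beta_c}[u]-F_{\beta_c}[m]=\eta^4\Big[\frac{1-\theta}8f''C^2+\frac18f'''C+\frac1{64}f''''\Big]+O(\eta^5),\tag{31}$$

with the derivatives of $f_{\beta_c}$ taken at $m$. The minimum of the bracket over $C$ is $-\Gamma/[64(1-\theta)\chi^3]<0$. Hence $\beta_*<\beta_c$.

Fix $\beta_1\in(\beta_*,\beta_c)$. We claim that there is $\delta_0>0$ such that $V_\beta[u]>0$ whenever $0<\beta\le\beta_1$ and $0<\|u-m\|<\delta_0$. By (30) it is enough to take $\beta=\beta_1$.

Split $u-m=v_1+v_2$, where $v_1$ is the restriction to the set $|u-m|\le\eta$. For a small fixed $\eta$, the first term of (29) is at least $(\lambda_1/2+c')\|v_1\|^2+c'\|v_2\|^2$, with $c'>0$. The quadratic form in (29), evaluated on $v_1$, is at most $\lambda_1\|v_1\|^2/2$. The support of $v_2$ has normalized measure at most $\delta_0^2/\eta^2$, so its Fourier coefficients are bounded by $\delta_0\|v_2\|/\eta$. Since $\lambda_k\to0$, the form evaluated on $v_2$ is $o(\|v_2\|^2)$ as $\delta_0\to0$. The Cauchy–Schwarz inequality controls the cross term, and the claim follows.

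For $\beta_*<\beta'<\beta_1$, every minimizer of $F_{\beta'}$ thus satisfies $\|u-m\|\ge\delta_0$. We use it as a trial profile at a larger $\beta$, apply (30), and let $\beta'\downarrow\beta_*$. This gives

$$\tilde\phi(\beta,m)\le F_\beta[m]-c\delta_0^2\,\beta(\beta-\beta_*)\qquad(\beta_*\le\beta\le\beta_c).$$

At $\beta_*$ the derivative of $\tilde\phi$ therefore drops from $\epsilon_*$ by at least $\delta=c\delta_0^2\beta_*$. For $\epsilon_*-\delta<\epsilon<\epsilon_*$ we have $\tilde s_{\rm can}=\beta_*\epsilon-\tilde\phi(\beta_*,m)$.

Suppose that $\tilde s_{\rm micr}=\tilde s_{\rm can}$ at such an energy. A microcanonical maximizer $u$ in (6) must then minimize $F_{\beta_*}$, and its infimum over $\beta$ must be attained at $\beta_*$. Hence

$$\epsilon=\partial_\beta F_\beta[u]\big|_{\beta_*}=\epsilon_*+\beta_*\,\partial_\beta V_\beta[u]\big|_{\beta_*}.$$

This equals $\epsilon_*$ if $u$ is uniform and is at most $\epsilon_*-\delta$ otherwise, a contradiction. ∎

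By (19), the condition $\Gamma\le0$ has the explicit form

$$2\theta\,m^2(2+\rho-3\rho m^2)^2\le(1-\theta)(1-m^2)(2+\rho-9\rho m^2+6\rho^2m^4),\tag{32}$$

where $\rho=1-e^{-2\beta_cK_1}$. For $K_1=0$ it reduces to $m^2\le(1-\theta)/(1+3\theta)$. This is (1) for the chord distance, and $m^2\le(2-2^\alpha)/(3\cdot2^\alpha-2)$ for the sum over images.

As an example, take the chord distance with $\alpha=1/2$. The tricritical point lies at $|m|=1/2$ and $\beta\lambda_1=4/3$. At this magnetization the bounds of [8] only place the transition between $\beta\lambda_1=\ln3$ and $4/3$.

### 4.3 The case $K_2\ne0$

**Corollary.** *Assume (3). Let $\mathcal C$ be a compact set of pairs $(m,K_1)$ with $0<|m|<1$ on which (27) is strict. For all sufficiently small $|K_2|$, the conclusions of Theorem 2 hold throughout $\mathcal C$, with $\chi_\beta$, $\beta_c$ and $\Gamma$ computed for the chain with both couplings.*

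*Proof.* At $e^{-2h}=0$ the transfer matrix divided by $e^h$ has exactly one nonzero eigenvalue, which is simple. Hence $p-h$ is analytic in $e^{-2h}$ and the couplings near that point. Its linear coefficient in $e^{-2h}$ is the positive weight of one reversed spin. It follows that $\chi_\beta(u)/(1-u^2)$ is positive and jointly analytic in $\beta$, $K_1$, $K_2$ and $u\in[-1,1]$, endpoints included. Thus $\beta_c$ varies continuously, and the left side of (26) keeps a positive lower bound on $(0,\beta_c]$.

The only other use of $K_2=0$ was (21), which is needed when $\Gamma\le0$. Fix a point of $\mathcal C$ with $K_2=0$. If $\Gamma>0$ there, this remains true nearby. If $\Gamma\le0$, the proof of (21) uses $d\chi/d(u^2)<0$, $Y>0$, and either (B3) or (B4) of Appendix B. These are strict inequalities on compact intervals, for functions depending continuously on $m$ and on $\chi$ and its derivatives. They persist nearby, with the function $w$ kept fixed. Compactness of $\mathcal C$ completes the proof. ∎

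## 5 Conclusions

For power-law couplings on a ring, the sign of $\Gamma$ decides the nature of the transition at fixed magnetization. If $\Gamma\le0$, the formula of [2] is exact in both ensembles down to the energy of linear instability, and it fails immediately below. If $\Gamma>0$, a first-order canonical transition occurs earlier and the two entropies separate. The quantity $\Gamma$ requires only the short-range transfer matrix and two Fourier coefficients.

We have not located the first-order line or the microcanonical transition in case (b), nor computed the entropy inside the inhomogeneous phase. Higher dimensions, large $|K_2|$ and antiferromagnetic couplings beyond (27) remain open.

The shortest-arc distance used in [8] need not satisfy (3). For it, the proof of part (a) applies with any $\theta\in[0,1)$ for which the upper bound in (3) holds. This gives a sufficient condition for a continuous transition, which may not be necessary.

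## Appendix A: Derivation of the variational expressions

For the short-range chain $p$ is smooth, so the Gärtner–Ellis theorem [17] applies. Put $s_0(e,u)=\inf_\beta[\beta e-f_\beta(u)]$, and count the configurations whose short-range energy and magnetization per spin lie in a given set. The exponential growth rate is at most the supremum of $s_0$ over the closure of the set, and at least the supremum over its interior.

For a profile $u$ define $\sigma(e,u)=\inf_\beta[\beta e-\langle f_\beta(u)\rangle]$. If $u$ takes the values $u_1,\dots,u_n$ on $n$ equal arcs, then

$$\sigma(e,u)=\max\Big\{\frac1n\sum_js_0(e_j,u_j):\ \frac1n\sum_je_j=e\Big\}.\tag{A1}$$

Indeed, both sides are concave and upper semicontinuous in $e$, and both have Legendre–Fenchel transform $\langle f_\beta(u)\rangle$.

Cut the ring into $n$ equal arcs. Removing the short-range bonds between arcs changes $H$ by $O(n)$. By the monotonicity of $W$, replacing it with $\min(W,C)$ changes $H/N$ and $E$ by at most $\langle(W-C)_+\rangle$. The truncated kernel is uniformly continuous. Hence there are $\eta_n\to0$ such that, for large $N$ and every configuration,

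$$\Big|\frac HN-E[u]-\frac1n\sum_je_j\Big|\le\eta_n.$$

Here $u$ is the step function of the arc magnetizations, and the $e_j$ are the short-range energies per spin of the arcs.

For the upper bound, (A1) gives $\tilde s_{\rm micr}\le\sigma(e^{(n)},u^{(n)})$ for some step functions with $\langle u^{(n)}\rangle\to m$ and $e^{(n)}+E[u^{(n)}]\to\epsilon$. Pass to a weak limit $u\in\mathcal M$. The energy $E$ is weakly continuous on profiles, since $\lambda_k\to0$. The function $\sigma$ is jointly upper semicontinuous, by convexity of $f_\beta$. Thus $\tilde s_{\rm micr}\le\sigma(\epsilon-E[u],u)$.

For the lower bound, take any $u\in\mathcal M$ and put $e=\epsilon-E[u]$. Its arc averages $u^{(n)}$ converge to $u$ in $L^2$, and $\sigma(e,u^{(n)})\ge\sigma(e,u)$ by Jensen's inequality. For any fixed window and large $n$, (A1) supplies at least $\exp[N\sigma(e,u)-o(N)]$ configurations in the window.

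This proves the first formula in (6). Laplace's principle then gives $\tilde\phi=\min_\epsilon[\beta\epsilon-\tilde s_{\rm micr}]=\min_uF_\beta[u]$, and the second formula follows. ∎

## Appendix B: Verification of condition (24)

Let $0<m<1$, $0\le u\le1$, $0<a\le3$ and $\chi''(m)\le0$. Put

$$y=\frac{w(u)}{w(m)},\qquad\mu=\frac{\rho m^2}{1-\rho m^2},\qquad A=\frac a{1-\rho m^2},\qquad P=y^2+y+1-A,\qquad P_1=3-A.$$

Then $1-y^2=\mu(r^2-1)$. From (19),

$$\chi(m)-\chi(u)=\frac{(u^2-m^2)\,w(m)P}{(1+y)\sqrt a},\qquad\frac{G(u)}{G(m)}=\frac{P_1(1+y)}{(1+r)P}.$$

Both $P$ and $P_1$ are positive, because $\chi'<0$ on $(0,1]$. Clearing denominators verifies the identity

$$\frac{P_1(1+y)}P=2+\frac{3+A}{2P_1}(1-y^2)+\frac{\ell(y)}{2PP_1}(1-y^2)^2,\tag{B1}$$

where

$$\ell(y)=(3+A)\frac{y^2+3y+d}{(1+y)^2},\qquad d=\frac{3+6A-A^2}{3+A}>0.$$

Divide (B1) by $1+r$ and use $\frac2{1+r}=1-\frac{r-1}2+\frac{(r-1)^2}{2(1+r)}$. With $\gamma=\mu(3+A)/P_1$, comparison with (22) gives

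$$\frac{mG'(m)}{G(m)}=-\frac{1-\gamma}2,\qquad Y(r)=\frac1{1+r}+\frac{\mu^2(1+r)\,\ell(y)}{PP_1}>0.\tag{B2}$$

In particular, $\chi''(m)\le0$ means $\gamma\le1$.

**Ferromagnetic case, $a\le1$.** Here $\mu\ge0$, $0<A\le1$, $1\le d\le2$ and $0\le\gamma\le1$. From (B2),

$$y^2Y=\frac1{1+r}+\mu(1-r)+\mu\gamma(1+r)Z(y),\qquad Z(y)=\Big[1-\frac{(3-d)y+1}{(1+y)^3}\Big]\Big[1-\frac{1-A}P\Big].$$

Both factors of $Z$ lie in $[0,1]$ and are nondecreasing in $y$, while $y$ is nonincreasing in $r$. Hence $d(y^2Y)/dr\le-(1+r)^{-2}$.

Also $X/w^3=(\chi/w^3)/(1-b\chi)$, where $b\ge0$ and both $\chi$ and $\chi/w^3=(1-u^2)/[\sqrt a\,(1-\rho u^2)]$ have negative derivative in $u^2$. We conclude that on $[0,1]$

$$\frac{d(w^2Y)}{du}<0,\qquad\frac{d(X/w^3)}{d(u^2)}<0.\tag{B3}$$

By the second inequality, $Q(u_-)\ge Q(u_+)$ implies $Q_0(u_-)\ge Q_0(u_+)$, where

$$Q_0(u)=\int_m^u\frac{s-m}{w(s)^3}\,ds=\frac{\xi^2}{w(m)+\sqrt{w(m)^2+\rho\xi^2}},\qquad\xi=\frac{u-m}{w(u)}.$$

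This expression increases with $\xi^2$, so $\xi_-^2\ge\xi_+^2$. Since $(r-1)^2Y=\xi^2w^2Y/m^2$, the first inequality in (B3) gives (24).

**Antiferromagnetic case, $1<a\le3$.** Now $\mu<0$, $1<A<3$ and $d\ge2$, and $y$ increases with $r$. Since $A=a(1+\mu)\le3(1+\mu)$, the number $\tau=-\mu/P_1$ lies in $(0,1/3]$. The function

$$\ell(y)=(3+A)\Big[1+\frac1{1+y}+\frac{d-2}{(1+y)^2}\Big]$$

is decreasing, and $\ell(1)=(15+10A-A^2)/4\le9$.

Put $j=(y+2)/(y+1)$ and $\nu=2\tau j(1+r)$, so that $P/P_1=1+\nu(r-1)/2$. Replacing $\ell(y)$ by $\ell(1)$ in (B2) can only increase the difference quotient of $Y$ at $r=1$. Therefore

$$\frac{Y(r)-Y(1)}{r-1}\le\frac1{2(1+r)}\Big[-1+\frac{\tau\ell(1)\,\nu(1-\nu)}{jP/P_1}\Big]<0.\tag{B4}$$

The last inequality is clear if $\nu\ge1$. If $\nu<1$, the numerator $\tau\ell(1)\nu(1-\nu)$ is at most $3/4$. For $r\ge1$ the denominator $jP/P_1$ exceeds $1$. For $r<1$ it exceeds $3/4$, because $j>3/2$ and $P/P_1>1/2$.

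Thus $Y(r_-)>Y(1)>Y(r_+)$. By (12), $Q(u_-)\ge Q(u_+)$ implies $1-r_-\ge r_+-1$, and (24) follows. ∎
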